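\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}_\infty}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Hilbert irreducibility at CM points of Drinfeld modular varieties}
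\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Drinfeld modular function for a congruence subgroup takes abelian values at CM points. We determine all the algebraic functions that share this property, for Drinfeld $\FF_q[T]$-modules of any rank and for arbitrarily ramified covers. A function that takes abelian values at infinitely many primitive CM points lies in the field generated by the level structures at the finite places and at infinity. Conversely, the functions in this field take abelian values. It follows that a polynomial which is irreducible over this field stays irreducible over the maximal abelian extension of the CM field at all but finitely many primitive CM points. When the rank is a prime different from the characteristic, every CM point is primitive.
\end{abstract}

\section{Introduction}

\subsection{Hilbert irreducibility at special points}
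Hilbert's theorem says that most fibres of an irreducible cover of affine space over a global field are irreducible. It gives no information about a sparse sequence of points of growing degree, such as torsion points or CM points. For these there are also evident exceptions. An isogeny of tori has all of its torsion fibres defined over cyclotomic fields. Dvornicich and Zannier showed that for tori nothing else can happen (see \cite{DZ} and \cite{Zannier}).

\begin{theorem} (Dvornicich--Zannier)
Let $k^c$ be the cyclotomic closure of a number field, and let $Y\to\mathbb{G}_m^n$ be a geometrically irreducible cover defined over $k^c$. If the torsion points that lift to $Y(k^c)$ are Zariski dense, then the cover is birational to an isogeny.
\end{theorem}

Zannier conjectured the corresponding statement for abelian varieties \cite{Zannier}. On a modular variety the same problem asks for a converse to the theory of complex multiplication: which covers have points above many CM points that are defined over abelian extensions of the CM fields? We treat this problem for Drinfeld modular varieties. One might expect the answer to be the congruence covers. In fact there is one further infinite tower, and there is nothing beyond it.

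\subsection{Covers of Drinfeld modular varieties}
Let $A=\FF_q[T]$ and $F=\FF_q(T)$, let $p$ be the characteristic, and fix $r\geq2$. To a tuple $x=(x_1,\dots,x_{r-1})$ we attach the Drinfeld module $\phi^x$ given by
\[ \phi^x_T=T+x_1\tau+\dots+x_{r-1}\tau^{r-1}+\tau^r, \]
where $\tau$ is the $q$-th power map. Every Drinfeld module of rank $r$ over $\overline{F}$ has a model of this form. The model is unique up to conjugation by $\FF_{q^r}^\times$.

We call $x\in\overline{F}^{\,r-1}$ a \emph{CM point} if $E_x=\End(\phi^x)\otimes_AF$ has degree $r$ over $F$. We embed $E_x$ in $\overline F$ by taking constant terms. A CM point is \emph{primitive} if $E_x/F$ is separable and has no proper intermediate field. This is automatic when $r$ is a prime different from $p$.

\subsubsection{The modular field}
Let $\lambda=(\lambda_1,\dots,\lambda_{r-1})$ be a tuple of indeterminates. There is a twisted Laurent series $u=1+u_1\tau^{-1}+u_2\tau^{-2}+\cdots$ with $\phi^\lambda_Tu=u\tau^r$. Its coefficients are found by solving the Artin--Schreier equations
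\begin{equation}\label{recursion}
u_i^{q^r}-u_i+\lambda_{r-1}u_{i-1}^{q^{r-1}}+\dots+\lambda_1u_{i-r+1}^{q}+Tu_{i-r}=0,
\end{equation}
where $u_0=1$ and $u_i=0$ for $i<0$. This is Drinfeld's level structure at infinity (see \cite{Drinfeld2}, \cite{Yu} and \cite{Zywina}). We define the \emph{modular field} to be
\[ \cM=F^{\sep}\big(\lambda,\ \phi^\lambda_{\mathrm{tors}},\ u_1,u_2,\dots\big). \]
It is Galois over $F^{\sep}(\lambda)$. We will see that it has infinite degree over the subfield generated by the torsion points.

\subsubsection{An arithmetic description of the modular field}
Our main result characterizes $\cM$ by the values of its elements.

\begin{theorem}\label{main theorem}
Let $k$ be a finite separable extension of $F$. Let $G\in k[\lambda][W]$ be absolutely irreducible, and monic and separable in $W$. Let $w$ be a root of $G$.
\begin{enumerate}
\item If $w\in\cM$, then there is a finite separable extension $k_1/k$ such that $G(x,W)$ splits over $(k_1E_x)^{\ab}$ for all but finitely many primitive CM points $x$.
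\item If $w\notin\cM$, then $G(x,W)$ has a root in $(kE_x)^{\ab}$ for only finitely many primitive CM points $x$.
\end{enumerate}
\end{theorem}

Both the CM field and the order are allowed to vary, and nothing is assumed about the ramification of the cover. The hypotheses on $G$ cost no generality: any algebraic function of $\lambda$ satisfies them after it is raised to a power of $p$ and multiplied by a polynomial.

For example, let $r=2$ with $q$ odd, so that $j=\lambda_1^{q+1}$ is the $j$-invariant. The roots of $W^{q^2}-W+j^{1/(q+1)}$ are abelian over $\FF_{q^2}E_x$ at every singular modulus. On the other hand, for fixed $a\neq0$, the element $\sqrt{j-a}$ is abelian over $kE_x$ at only finitely many singular moduli. In Corollary \ref{irreducibility} we deduce a Hilbert irreducibility theorem.

\subsubsection{A geometric description of the modular field}
Let $\C$ be the completed algebraic closure of $F_\infty=\FF_q((1/T))$. Let $\cF_0$ be the field of modular functions over $\C$ for all congruence subgroups, and put $\cF=\C\cM$. For a prime $P$ of $A$, the group $\SL_r(F_P)$ acts on $\cF_0$. It therefore permutes the finite Galois extensions of $\cF_0$. We say that an extension is \emph{$P$-stable} if it is fixed by this group. The proof of Theorem \ref{main theorem} rests on the following result.

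\begin{theorem}\label{rigidity}
Let $P$ be any prime of $A$. A finite Galois extension of $\cF_0$ is $P$-stable if and only if it is contained in $\cF$.
\end{theorem}

\subsection{Earlier work and methods}
We know of no earlier treatment of the second part of Theorem \ref{main theorem}, even for $r=2$, and we have not seen the problem stated in print for Drinfeld modules. The nearest results are the Andr\'e--Oort theorems of Breuer \cite{Breuer} and Hubschmid \cite{Hubschmid} (see also \cite{BNS}). They describe the subvarieties that contain many CM points. In our situation the coordinate $w$ need not be special, and only the field containing its value is constrained. The first part of Theorem \ref{main theorem} is close to known results, in particular to Zywina's description of the Galois representation at infinity \cite{Zywina}.

The proof compares two bounds for the degree of the field generated by $w$ and its Hecke translates. This plan, including the appeal to the congruence subgroup property, follows Calegari, Dimitrov and Tang \cite{CDT}. Our upper bound comes from a Frobenius lift on the cover. We control the poles of its iterates modulo each power of $P$, in the manner of Dwork and Sperber \cite{DS} and Kramer-Miller \cite[Sections 2 and 4]{KM}. The abelian hypothesis is used as in Amoroso and Dvornicich \cite{AD}: a single Frobenius element serves at all places above a prime. Our zero estimate combines Edixhoven's method of intersecting a variety with a Hecke translate \cite{Edixhoven} with the use of canonical lifts as in Moonen \cite{Moonen}. For Theorem \ref{rigidity} we adapt an argument of Scholze and Weinstein on equivariant covers of Drinfeld's symmetric space \cite[Section 7]{SW}.

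\subsection{Outline of article}
Section \ref{section CM} collects what we need about CM points. In Section \ref{section decay} we construct the Frobenius lift and estimate its decay uniformly in $P$. Section \ref{section fields} introduces the Hecke action, and Section \ref{section rigidity} proves Theorem \ref{rigidity}. Theorem \ref{main theorem} is proved in Section \ref{section main}, and the last section gives its consequences.

\subsection{Remaining cases}
We do not treat CM points with inseparable CM field, for which no prime splits. We also do not treat imprimitive points in composite rank. Infinitely many of these can lie on a proper special subvariety, so there one should expect Zariski non-density rather than finiteness.

\section{CM points}\label{section CM}
Logarithms are taken to the base $q$, and $|T|=q$ in $\C$. The letter $C$ denotes a positive constant that may change from line to line. It depends only on $q$, $r$, $k$ and $G$.

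\subsection{Galois action and special subvarieties}
We recall the theory of complex multiplication (see \cite[Section 8]{Drinfeld1} and \cite{Hayes}). Let $x$ be a CM point such that $E=E_x$ is separable over $F$. Let $\cO\subset E$ be the endomorphism ring. The field $E$ has one place above $\infty$. The coordinates of $x$ lie in $F^{\sep}$, and they are integral over $A$ because $\phi^x$ has potentially good reduction. The group $\Pic(\cO)$ acts freely on the isomorphism classes of modules with endomorphism ring $\cO$, an ideal $\mathfrak a$ sending $\phi$ to $\phi/\phi[\mathfrak a]$. The group $\Gal(F^{\sep}/E)$ acts on these classes through the Artin isomorphism between $\Pic(\cO)$ and the Galois group of the ring class field. In particular, Frobenius at a prime $\mathfrak q$ not dividing the conductor sends $\phi$ to $\phi/\phi[\mathfrak q]$.

\begin{theorem}\label{AO} (Hubschmid \cite{Hubschmid})
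An irreducible subvariety of a Drinfeld modular variety that contains a Zariski dense set of CM points with separable CM fields is special.
\end{theorem}

The modules on a special subvariety of dimension $d$ all have multiplication by a common field of degree $r/(d+1)$ over $F$. So a special subvariety with $0<d<r-1$ contains no primitive point. The affine space with coordinates $\lambda$ is finite over the modular variety of level one. It follows that \emph{a nonzero polynomial in $\lambda$ vanishes at only finitely many primitive CM points}.

\subsection{Abelian values}
The centralizer of $\tau^r$ in $\overline F((\tau^{-1}))$ is $D=\FF_{q^r}((\tau^{-1}))$. It is a central division algebra of degree $r$ over $\FF_q((\tau^{-r}))\cong F_\infty$. We write $\cO_D$ for its valuation ring and $\SL_1(D)$ for its group of elements of reduced norm one.

\begin{proposition}\label{abelian values}
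Let $x$ be a CM point with separable CM field $E$, and let $u$ solve (\ref{recursion}) with $\lambda=x$. Then $x$, the torsion points of $\phi^x$ and the coefficients of $u$ lie in $(\FF_{q^r}E)^{\ab}$.
\end{proposition}
\begin{proof}
All of these elements are separable over $F$. Write $\phi=\phi^x$, and let $[\alpha]$ be the quasi-endomorphism attached to $\alpha\in E$. Let $s$ be an automorphism of $\overline F$ over $\FF_{q^r}E$. The period lattices of $\phi$ and $s\phi$ are both homothetic to lattices in $E$. So there is a quasi-isogeny $\psi:s\phi\to\phi$, unique up to $E^\times$. Comparing constant terms gives $\psi\, s([\alpha])=[\alpha]\psi$.

The rational adelic Tate module of $\phi$ is free of rank one over the finite adeles of $E$. The map $\psi\circ s$ acts on it linearly, hence by a finite idele $a$. Put $b=\psi\,s(u)u^{-1}$. Since $u^{-1}[\alpha]u$ lies in $D$, it is fixed by $s$, and this shows that $b$ commutes with every $[\alpha]$. Thus $b$ lies in the maximal subfield $E\otimes_F F_\infty$ of $uDu^{-1}$. If $\psi'$ is a choice for $s'$, then $\psi\,s(\psi')$ is a choice for $ss'$. It follows that $s\mapsto(a,b)$ is a homomorphism to the idele class group of $E$.

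Suppose that $s$ is in the kernel, and choose $\psi$ with $a=b=1$. Then $\psi$ identifies the integral Tate modules, so it is a constant. The leading coefficients in $\psi\,s(u)=u$ give $\psi=1$. Hence $s$ fixes $x$, the torsion points and $u$.
\end{proof}

\subsection{Degrees and heights}
For a tuple $z$ that is integral over $A$, let $h(z)$ be the average of $\log\max_i(1,|z_i|)$ over the embeddings of $F(z)$ in $\C$. For a primitive CM point $x$, let $g$ be the genus of $E=E_x$, let $\cO_E$ be its maximal order, and put
\[ I=\#(\cO_E/\cO),\qquad \fd(x)=q^{g+1}I. \]
Only finitely many primitive points have $\fd(x)$ below a given bound. Indeed, there are then finitely many choices for $E$, for $\cO$, and for the homothety class of the lattice.

\begin{lemma}\label{degree and height}
For a primitive CM point $x$ with $\fd=\fd(x)$ we have
\[ [E(x):E]\geq \fd^{1/2}/C\qquad\text{and}\qquad h(x)\leq C(\log\fd)^{r+2}. \]
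\end{lemma}
\begin{proof}
By \cite{LMD} we have $\#\Pic(\cO_E)\geq q^g/(C(g+1))$. We also have
\[ \#\Pic(\cO)\geq q^{-r}\,\#\Pic(\cO_E)\cdot I\prod_P(1-|P|^{-1})^r, \]
where $P$ runs over the support of $\cO_E/\cO$. Since $\prod|P|\leq I$, the last product is at least $I^{-1/2}/C$. This proves the first inequality.

The module $\phi^x$ has an isogeny to a module with endomorphism ring $\cO_E$, with kernel killed by an element $a\in A$ of degree at most $\log I$. Such an isogeny changes the graded height by at most $\deg a+1$ (see \cite[Theorem 3.1]{BPR}). The graded height of $\phi^x$ lies between $q^{-r}h(x)$ and $h(x)$. So for the second inequality we may assume that $\cO=\cO_E$. The field $\FF_{q^r}(T)$ then contributes a single isomorphism class, and we may assume that $E$ has constant field $\FF_q$.

Fix an embedding in $\C$ and let $\Lambda$ be the period lattice. Take an orthogonal basis $\omega_1,\dots,\omega_r$ with $|\omega_1|\leq\dots\leq|\omega_r|$. Let $\beta=\beta(\Lambda)$ be the number of $\omega\in\Lambda$ with $|\omega|\leq|\omega_r|$. Note that $|\omega_r/\omega_1|\leq\beta$. The nonzero $T$-torsion points are $\exp_\Lambda(v)$, where $v\neq0$ is an $\FF_q$-linear combination of the $\omega_i/T$. Orthogonality gives
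\[ |\exp_\Lambda(v)|=|v|\prod_{0\neq\omega\in\Lambda}\max(1,|v/\omega|). \]
So the ratio of two nonzero $T$-torsion points has absolute value at most $\beta^{\beta+1}$. Their product is $T$, and the $x_i$ are symmetric functions of them. Hence
\begin{equation}\label{local height}
\log\max_i(1,|x_i|)\leq C\beta\log\beta.
\end{equation}

Now scale $\Lambda$ to be a fractional ideal, and let $\infty'$ be the place of $E$ above $\infty$. Write $\{\omega\in\Lambda:|\omega|\leq|\omega_r|\}=H^0(\mathfrak D)$, where the divisor $\mathfrak D$ represents $\Lambda$ and has the least possible coefficient at $\infty'$. Push the line bundles of $\mathfrak D$ and $\mathfrak D-\infty'$ forward to $\mathbb P^1$. The first is generically generated by its sections, so it has no summand of negative degree. The second is not, so it has such a summand. Therefore
\[ \beta=q^{\deg\mathfrak D+1-g}\qquad\text{and}\qquad H^1(\mathfrak D-\infty'-(T)_\infty)\neq0, \]
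where $(T)_\infty$ is the polar divisor of $T$. By duality there is an effective divisor $\mathfrak b$ equivalent to $K_E-\mathfrak D+\infty'+(T)_\infty$. It determines the ideal class of $\Lambda$, and $1\leq\beta\leq q^{g+2r-\deg\mathfrak b}$. Summing over the ideal classes gives
\[ \sum_\Lambda\beta(\Lambda)\leq q^{g+2r}\sum_{\deg\mathfrak b\leq g+2r}q^{-\deg\mathfrak b}\leq q^{g+2r}\prod_{\deg v\leq g+2r}(1-q^{-\deg v})^{-r}\leq Cq^g(g+1)^r, \]
where $v$ runs over places of $F$. The conjugates of $x$ over $E$ are equally distributed among the ideal classes. We average (\ref{local height}), using $\log\beta\leq g+2r$ and the bound for the class number, and obtain $h(x)\leq C(g+1)^{r+2}$.
\end{proof}

\section{A Frobenius lift with linear decay}\label{section decay}
Let $G$ be as in Theorem \ref{main theorem}, of degree $d_G$ in $W$. After multiplying $w$ by an element of $A$ we may assume that the coefficients of $G$ are integral over $A$. Put
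\[ \Theta_0=\lambda_1\cdot\operatorname{disc}_WG. \]
Let $P$ be a monic prime of degree $e$, let $Q=q^e$, and suppose that we are given an $F$-embedding $k\hookrightarrow F_P$. We assume that $G$ remains irreducible and $\Theta_0$ remains nonzero modulo $P$. This excludes finitely many primes. None of our constants $C$ will depend on $P$.

The coefficients of $1,\tau,\dots,\tau^{e-1}$ in $\phi^\lambda_P$ are divisible by $P$. The coefficient $H$ of $\tau^e$ lifts the Hasse invariant. It is monic as a polynomial in $\lambda_1$, so it is nonzero modulo $P$. All coefficients of $\phi_P^\lambda$ have degree at most $Q^r$ in $\lambda$.

\subsection{Rings with growth conditions}
Put $\Theta=H\Theta_0$ and $B=A_P[\lambda,w,\Theta^{-1}]$. Let $R$ be the $P$-adic completion of $B$, and let $R_0\subset R$ be that of $A_P[\lambda,\Theta^{-1}]$. The ring $R$ is a domain because $B/PB$ is one.

Give each $\lambda_i$ weight one, and give $w$ a weight $\kappa\geq1$ such that every term of $G$ has weight at most $\kappa d_G$. Choose a multiple $\vartheta$ of $\kappa$ with $\deg\Theta+\kappa\leq\vartheta\leq Q^C$. For $d\geq0$ define
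\[ B_d=\Theta^{-d}\cdot\big(\text{$A_P$-span of the monomials in $\lambda,w$ of weight at most $d\vartheta$}\big). \]
Then $B_1$ contains $1$, $\lambda_i$, $w$ and $\Theta^{-1}$, and $B_d$ is spanned by the products of $d$ elements of $B_1$. Reduction modulo $G$ does not increase weights, so we only need monomials of degree less than $d_G$ in $w$. These remain independent modulo $P$. Therefore
\begin{equation}\label{rank}
B_d\cap PR=PB_d\qquad\text{and}\qquad\operatorname{rank}_{A_P}B_d\leq Q^Cd^{\,r-1}\quad(d\geq1).
\end{equation}
For integers $a,c\geq0$ we put
\[ R(a,c)=\Big\{\sum_{j\geq0}P^jb_j~\Big|~b_j\in B_{a+cj}\Big\}. \]
By (\ref{rank}), an element lies in $R(a,c)$ if and only if it lies in $B_{a+cj}+P^{j+1}R$ for every $j$. In particular $R(a,c)$ is closed. We also have
\[ R(a,c)R(a',c)\subset R(a+a',c)\qquad\text{and}\qquad P\cdot R(a+c,c)\subset R(a,c). \]

\begin{lemma}\label{hensel}
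Let $f(Z)=0$ be a square system of polynomial equations of degree at most $d$ with coefficients in $B_d$. Suppose that a vector $z_0$ and a matrix $U$ have entries in $B_d$ and satisfy $f(z_0)\equiv0$ and $Uf'(z_0)\equiv1$ modulo $P$. Then the solution in $R$ that is congruent to $z_0$ has entries in $R(3d^2,3d^3)$.
\end{lemma}
\begin{proof}
Substitute $Z=z_0+PY$ in $Uf(Z)/P$. The system becomes $Y=y_0+P\Psi(Y)$, where $\Psi$ has degree at most $d$. By (\ref{rank}), the entries of $y_0$ and the coefficients of $\Psi$ lie in $B_a$ with $a=3d^2$. If $Y$ has entries in $R(a,da)$, then $\Psi(Y)$ has entries in $R(a+da,da)$. So $y_0+P\Psi(Y)$ again has entries in $R(a,da)$. The iteration converges to the solution.
\end{proof}

\subsection{The canonical Frobenius}
\begin{proposition}\label{frobenius}
There is an $A_P$-algebra endomorphism $\sigma$ of $R$ that preserves $R_0$ and lifts the $Q$-th power map, together with a monic isogeny $\psi:\phi^\lambda\to\phi^{\sigma\lambda}$ over $R_0$ with $\psi\equiv\tau^e\bmod P$. For all $i\geq0$ we have
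\[ \sigma^i(B_1)\subset R(Q^i,Q^{i+C}). \]
\end{proposition}
\begin{proof}
Let $\psi$ and $\chi$ be monic twisted polynomials of degrees $e$ and $(r-1)e$ with unknown lower coefficients. Divide $\psi\phi_T^\lambda$ by $\psi$ on the right, and let $\lambda'_i$ be the coefficient of $\tau^i$ in the quotient. It is a polynomial of degree at most $Q^C$ in $\lambda$ and the coefficients of $\psi$. With two more unknowns $w'$ and $\theta$, consider the system
\[ \chi\psi=\phi^\lambda_P,\qquad G(\lambda',w')=0,\qquad\theta\,\Theta(\lambda')=1. \]
Modulo $P$ it has a solution with $\psi=\tau^e$, $\lambda'=\lambda^Q$, $w'=w^Q$ and $\theta=\Theta^{-Q}$.

Since $q$-th powers have derivative zero, the linearization of $\chi\psi$ at this solution is $(\dot\psi,\dot\chi)\mapsto H\dot\psi+\dot\chi\tau^e$. So the Jacobian matrix is block triangular modulo $P$. Its three diagonal blocks are diagonal matrices, with entries among $1$, $H$, $(\partial G/\partial W)(\lambda,w)^Q$ and $\Theta^Q$. These have inverses in $B_d$ for some $d\leq Q^C$. Lemma \ref{hensel} now gives a solution with entries in $R(a,a)$ for some $a\leq Q^C$. The first equation has coefficients in $R_0$, so $\psi$ and $\lambda'$ are defined over $R_0$. We define $\sigma$ by $\lambda\mapsto\lambda'$ and $w\mapsto w'$.

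Extend the $P$-adic valuation of $R$ to an algebraic closure of its fraction field. The constant term of $\chi$ is a unit, so the roots of $\psi$ are the $P$-torsion points of positive valuation. They form an $A$-submodule. Hence the division above has no remainder, and $\psi$ is an isogeny to $\phi^{\sigma\lambda}$.

The module $B_1$ is spanned by products of at most $\vartheta+1$ of the elements $\lambda_i,w,\Theta^{-1}$. So after enlarging $a\leq Q^C$ we have $\sigma(B_1)\subset R(a,a)$. We also have $\sigma(b)\equiv b^Q\bmod P$, with $b^Q\in B_Q$ for $b\in B_1$. Together these give $\sigma(B_1)\subset R(Q,c)$ with $c=2a$. Thus $\sigma(B_d)\subset R(Qd,c)$ for all $d$. It follows that $\sigma$ maps $R(a',c')$ into $R(Qa',Qc')$ whenever $c'\geq c$. Induction on $i$ finishes the proof.
\end{proof}

Let $\mathbb C_P$ be the completed algebraic closure of $F_P$. Let $\mathcal U$ be the affinoid of integral points $z\in\mathbb C_P^{r-1}$ at which $\Theta$ is a unit. We let $\sigma$ act on $\mathcal U$, and also on the pairs $(z,y)$ with $z\in\mathcal U$ and $G(z,y)=0$.

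The kernel of the composite isogeny $\phi^z\to\phi^{\sigma^iz}$ has order $Q^i$ and consists of points of positive valuation. Its $P$-torsion therefore has order $Q$ when $i\geq1$. So \emph{this kernel is isomorphic to $A/P^i$}. The same is true at the generic point $z=\lambda$.

We will also need a crude bound for arbitrary isogenies. Let $\deg$ denote the total degree in $\lambda$, extended in any way to an algebraic closure of $k(\lambda)$ so that $-\deg$ is a valuation.

\begin{lemma}\label{isogeny degree}
Let $\Lambda$ be a finite $A$-submodule of $\phi^\lambda$. The polynomial $\prod_{v\in\Lambda}(X-v)$ is an isogeny $\phi^\lambda\to\phi^{\lambda_\Lambda}$, and the coordinates of $\lambda_\Lambda$ are integral over $A[\lambda]$ and have degree at most $q^r\#\Lambda$.
\end{lemma}
\begin{proof}
The torsion points of $\phi^\lambda$ are integral over $A[\lambda]$. They have degree at most one, because $\deg v>1$ implies $\deg\phi^\lambda_T(v)=q^r\deg v$. Each torsion point of the quotient is a product of $\#\Lambda$ of them. The coordinates of $\lambda_\Lambda$ are elementary symmetric functions of the $T$-torsion points of the quotient.
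\end{proof}

\section{Modular function fields}\label{section fields}
\subsection{The Hecke action}
Let $\Omega$ be Drinfeld's symmetric space over $\C$. Its points are the injective $F_\infty$-linear maps $z:F_\infty^r\to\C$ up to scalars. Each $A$-lattice $\Lambda\subset F^r$ gives a family $\phi_\Lambda$ of Drinfeld modules on $\Omega$ with period lattices $z(\Lambda)$. An element $\gamma\in\GL_r(F)$ acts on functions and carries $\phi_\Lambda$ to a family isomorphic to $\phi_{\gamma\Lambda}$.

For a nonzero proper ideal $\fn$, the principal congruence subgroup $\Gamma(\fn)\subset\SL_r(A)$ acts freely on $\Omega$. The quotient $X(\fn)$ is a smooth affine variety \cite{Drinfeld1}. The field $\cF_0$ is the union of the function fields $\C(X(\fn))$. It is generated over $\C$ by the ratios of torsion points of $\phi_{A^r}$.

Let $J\subset\cF_0$ be the field of level one, and fix a separable closure $J^{\sep}\supset\cF_0$. We view $\lambda$ as a tuple in $J^{\sep}$ with $\phi^\lambda\cong\phi_{A^r}$. Then $J$ is the field of $\FF_{q^r}^\times$-invariants of $\C(\lambda)$, and $\cF_0\subset\cF\subset J^{\sep}$. Conjugating $\phi^\lambda$ and $u$ by an element of $\FF_{q^r}^\times$ does not change $\cF$, so $\cF/J$ is Galois. Since $F^{\sep}(\lambda)$ is separably closed in $\C(\lambda)$, we have
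\begin{equation}\label{descent}
\cF\cap F(\lambda)^{\sep}=\cM.
\end{equation}

Let $\Af$ be the ring of finite adeles of $F$. By strong approximation, the action of $\SL_r(F)$ on $\cF_0$ extends to an action of $\SL_r(\Af)$ with open stabilizers. Both $\GL_r(F)$ and $\SL_r(\Af)$ permute the finite Galois extensions of $\cF_0$ in $J^{\sep}$. The stabilizer of such an extension in $\SL_r(\Af)$ is again open.

The group $\SL_r(F_P)$ has no proper subgroup of finite index, so it acts trivially on every finite set. Hence \emph{a Galois subextension of a $P$-stable extension is $P$-stable}.

\begin{lemma}\label{growth}
Let $\delta$ be conjugate to $\operatorname{diag}(P^{-1},1,\dots,1)$ under $\GL_r(A)$. Let $M/\cF_0$ be a finite Galois extension that is not $P$-stable. Then for every $i\geq0$ the field $\delta^iM$ is not contained in the compositum $M'$ of $\cF_0$ and the fields $\delta^jM$ with $0\leq j<i$.
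\end{lemma}
\begin{proof}
Otherwise $M\subset M'$ and $\delta M'\subset M'$. Comparing degrees gives $\delta M'=M'$. The stabilizer of $M'$ in $\SL_r(F_P)$ is then an open subgroup normalized by $\delta$. So it contains the two opposite unipotent subgroups that are contracted by $\delta$ and by $\delta^{-1}$. These generate $\SL_r(F_P)$. Thus $M'$ is $P$-stable, and so is $M$.
\end{proof}

\subsection{The tower at infinity}
Put $\nu=(q^r-1)/(q-1)$.

\begin{lemma}\label{tower}
The extension $\cF/\cF_0$ has the following properties.
\begin{enumerate}
\item Its finite Galois subextensions are $P$-stable for every $P$.
\item It has a Galois subextension of degree $\nu$.
\item It is infinite. In fact $\cF$ has infinite degree over $\C(\lambda,\phi^\lambda_{\mathrm{tors}})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_r$ be a basis of $\phi^\lambda[T]$. The module $\phi^\circ=v_r^{-1}\phi^\lambda v_r$ and all of its torsion points are defined over $\cF_0$. The series $u^\circ=v_r^{-1}u$ satisfies $\phi^\circ_Tu^\circ=u^\circ\tau^r$, and its coefficients generate $\cF$ over $\cF_0$. So the formula $s(u^\circ)=u^\circ\rho(s)$ defines a representation $\rho:\Gal(J^{\sep}/\cF_0)\to\cO_D^\times$ that cuts out $\cF$.

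Let $\gamma\in\SL_r(F)$, extended to $J^{\sep}$. There is an isogeny $\psi:\phi^\circ\to\gamma\phi^\circ$. Its conjugates over $\cF_0$ agree on all torsion points, so it is Galois invariant. We have $\gamma(u^\circ)=\psi u^\circ d$ with $d\in D^\times$. So the representation attached to $\gamma(u^\circ)$ is $d^{-1}\rho d$. Hence the field cut out by $\rho$ modulo $\tau^{-n}$ is stable under $\SL_r(F)$. By density it is stable under $\SL_r(\Af)$. This proves (1).

The product of the nonzero $T$-torsion points is $T$. So if we choose a nonzero point on each of the $\nu$ lines of $\phi^\lambda[T]$, their product is a constant. Dividing by $v_r^\nu$, we find that $v_r^{-\nu}$ is a nonconstant squarefree polynomial in the ratios $v_i/v_r$ with $i<r$. These ratios are algebraically independent generators of $\C(X(T))$. Thus $v_r$ generates a cyclic extension of degree $\nu$ of this field. The group $\Gal(\cF_0/\C(X(T)))$ is the closure of $\Gamma(T)$ in $\SL_r(\Af)$. It is topologically generated by pro-$p$ subgroups. Since $\nu$ is prime to $p$, the degree of $v_r$ over $\cF_0$ is still $\nu$. This proves (2).

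For (3), consider the place of $\C(\lambda)$ given by the degree in $\lambda_{r-1}$. By (\ref{recursion}) and induction, $u_i$ has degree $q^{-r}(1+q^{-1}+\dots+q^{1-i})$ at any place above it. The denominators are unbounded. So the inertia group acts on $u$ through an infinite subgroup of $1+\tau^{-1}\cO_D$, which is a torsion-free group. By Tate uniformization \cite[Section 7]{Drinfeld1}, an open subgroup of inertia acts on the torsion points with $(s-1)^2=0$, and hence with $s^p=1$. The $p$-th power of a suitable element therefore fixes the torsion and has infinite order on $u$.
\end{proof}

\section{Proof of Theorem \ref{rigidity}}\label{section rigidity}
One implication is Lemma \ref{tower}(1). For the other, we first show that a $P$-stable extension gives a connected \'etale cover of $\Omega$. We then relate its Galois group to $\SL_1(D)$, and finally compare it with the tower $\cF$. Put $\cG=\SL_r(F_\infty)$. We use the following results.

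\begin{enumerate}
\item[(a)] Every subgroup of finite index in $\SL_r(A)$ for $r\geq3$, or in $\SL_2(A[1/P])$, is a congruence subgroup (see \cite{BMS} and \cite{Serre}).

\item[(b)] Let $K$ be a local function field with residue field $\FF_Q$. A topologically perfect central extension of $\SL_r(K)$ by a finite group has cyclic kernel of order dividing $Q-1$. A topological central extension of $\SL_2(\Af)$ by $\mathbb R/\mathbb Z$ that splits over $\SL_2(F)$ is split (see \cite{Moore} and \cite{PR}).

\item[(c)] A closed normal subgroup of $\SL_1(D)$ is central or open (see \cite{Riehm}).

\item[(d)] For $n$ prime to $p$, the $\cG$-module $H^1_{\text{\'et}}(\Omega,\mathbb Z/n)$ is isomorphic to the module of $\mathbb Z/n$-valued measures of total mass zero on the set of $F_\infty$-rational hyperplanes (see \cite[Section 3]{SS}).

\item[(e)] There is a diamond $\mathcal X$ over $\C$ with commuting actions of $\cG$ and $\SL_1(D)$, and with equivariant maps $\mathcal X\to\Omega$ and $\mathcal X\to\mathbb P^{r-1}$. These are pro-\'etale torsors under $\SL_1(D)$ and $\cG$ respectively.
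\end{enumerate}

Statement (e) is the duality between the Drinfeld and Lubin--Tate towers (see \cite{Faltings} and \cite{FGL}). In the language of \cite[Chapters II and III]{FS}, which includes equal characteristic, one considers the injections $\cO(-1/r)\to\cO^r$ on the Fargues--Fontaine curve whose cokernel has length one at the point given by $\C$. The space $\mathcal X$ is a fibre of the determinant map on this moduli space.

\subsection{Passing to the symmetric space}
Let $M/\cF_0$ be $P$-stable with Galois group $\Delta$. For sufficiently divisible $\fn$ it comes from a normal connected $\Delta$-cover $Y\to X(\fn)$. Let $Z$ be the pullback of $Y$ to $\Omega$. It does not depend on the choices, because the maps between the varieties $X(\fn)$ are \'etale.

If $\gamma\in\SL_r(F)$ stabilizes $M$, then $\gamma^*Z\cong Z$. The stabilizer of $M$ in $\SL_r(\Af)$ is open and contains $\SL_r(F_P)$. So it contains the elementary matrices with entries in some nonzero ideal of $A[1/P]$. Such an ideal is dense in $F_\infty$. Therefore
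\begin{equation}\label{dense}
\gamma^*Z\cong Z\quad\text{for all $\gamma$ in a dense subgroup of $\cG$.}
\end{equation}

\begin{lemma}\label{etale}
The cover $Z\to\Omega$ is \'etale.
\end{lemma}
\begin{proof}
The branch locus is a nowhere dense closed analytic subset. By (\ref{dense}) it is stable under $\cG$. In affine coordinates it is therefore stable under translation by $F_\infty^{r-1}$. A power series that vanishes at all small points of $F_\infty^{r-1}$ is zero. So the branch locus is empty.
\end{proof}

\begin{lemma}\label{split}
If $Z$ is a trivial cover of $\Omega$, then $M=\cF_0$.
\end{lemma}
\begin{proof}
In this case $Y$ is given analytically by a homomorphism $\Gamma(\fn)\to\Delta$. This homomorphism is surjective on every congruence subgroup, since $Y$ stays connected at every level. For $r\geq3$ we conclude by (a).

Let $r=2$. Let $\widehat\Gamma$ be the completion of $\SL_2(F)$ with respect to the subgroups of finite index in $\SL_2(A)$. Let $\mathcal C$ be the kernel of $\widehat\Gamma\to\SL_2(\Af)$. Call an open normal subgroup of $\mathcal C$ \emph{admissible} if it is normalized by the preimage of $\SL_2(F_P)$. The group $\widehat\Gamma$ acts on the field of meromorphic functions on $\Omega$ that are fixed by a subgroup of finite index in $\SL_2(A)$. This field contains $M$. The group $\mathcal C$ acts on $M$ through a surjection onto $\Delta$, and the kernel is admissible because $M$ is $P$-stable. So it suffices to show that $\mathcal C$ is the only admissible subgroup.

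Finite intersections and $\widehat\Gamma$-conjugates of admissible subgroups are admissible. We claim that $\mathcal C/U$ is cyclic of order less than $|P|$ for every admissible $U$. Put $K=\prod_{P'\neq P}\SL_2(A_{P'})$. We may replace $U$ by the intersection of its finitely many $\SL_2(A)$-conjugates. It is then normal in the preimage of $\SL_2(F_P)\times K$. Let $\mathcal E$ be the quotient of this preimage by $U$, and let $\mathcal E_P\subset\mathcal E$ be the preimage of $\SL_2(F_P)$.

The outer action of $\SL_2(F_P)$ on the finite group $\mathcal C/U$ is trivial. So the centralizer of $\mathcal C/U$ in $\mathcal E_P$ maps onto $\SL_2(F_P)$. Its closed commutator subgroup $S$ is normal in $\mathcal E$, and is a topologically perfect central extension of $\SL_2(F_P)$. The group $\mathcal E/S$ is profinite, and $\SL_2(A[1/P])$ is dense in it. By (a), the profinite completion of $\SL_2(A[1/P])$ maps isomorphically onto $K=\mathcal E/\mathcal E_P$. Hence $S=\mathcal E_P$, and the claim follows from (b).

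By the claim there is a smallest admissible subgroup $U$, and it is normal in $\widehat\Gamma$. Since $\SL_2(F)$ has no nontrivial finite quotient, the cyclic group $\mathcal C/U$ is central in $\widehat\Gamma/U$. By the second part of (b), a faithful character of $\mathcal C/U$ extends to a continuous character of $\widehat\Gamma/U$. This character is trivial on the dense perfect subgroup $\SL_2(F)$. Thus $U=\mathcal C$.
\end{proof}

\begin{corollary}\label{connected}
The cover $Z$ is connected.
\end{corollary}
\begin{proof}
The group $\Gamma(\fn)$ permutes the components of $Z$ transitively and commutes with $\Delta$. So all components have the same stabilizer $\Delta'$, which is normal in $\Delta$. The field $M^{\Delta'}$ is $P$-stable and gives a trivial cover of $\Omega$. Lemma \ref{split} gives $\Delta'=\Delta$.
\end{proof}

\subsection{The Galois group of a stable extension}
Let $\mu_\Delta$ be the prime-to-$p$ part of the centre of $\Delta$.

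\begin{proposition}\label{galois group}
The action of $\cG$ on $\Omega$ lifts uniquely to a continuous action on the torsor $Z/\mu_\Delta$. This equivariant torsor is the pushout of $\mathcal X\to\Omega$ along a continuous surjection $\SL_1(D)\to\Delta/\mu_\Delta$. Moreover, $\Delta$ has a normal Sylow $p$-subgroup of index at most $\nu$.
\end{proposition}
\begin{proof}
Exhaust $\Omega$ by connected affinoids $\Omega_t$ over which $Z$ is connected, each stable under an open subgroup of $\cG$. On $\Omega_t\times\Omega_t$, the isomorphisms between the two pullbacks of $Z$ form a finite \'etale cover. It has a section over the diagonal. By Hensel's lemma this section extends to a tube around the diagonal, uniquely after shrinking the tube. Hence a sufficiently small open subgroup $\cG_t$ of $\cG$ acts continuously on $Z|_{\Omega_t}$.

Together with (\ref{dense}), this shows that $\gamma^*Z\cong Z$ over $\Omega_t$ for every $\gamma\in\cG$ and every $t$. These isomorphisms form a $\Delta$-torsor, so each of them extends uniquely from $\Omega_t$ to $\Omega_{t+1}$. Thus the pairs consisting of $\gamma\in\cG$ and a lift of $\gamma$ to $Z$ form an extension $\widetilde\cG$ of $\cG$ by $\Delta$. We give it the topology of uniform convergence on affinoids over that of $\cG$. The lifts of the groups $\cG_t$ agree near the identity and give a local section.

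As in Lemma \ref{split}, the closed commutator subgroup $S$ of the centralizer of $\Delta$ in $\widetilde\cG$ is a topologically perfect central extension of $\cG$. By (b) we have $S\cap\Delta\subset\mu_\Delta$. So $\cG$ acts continuously on $Z/\mu_\Delta$, commuting with $\Delta/\mu_\Delta$. Two such actions differ by a homomorphism from $\cG$ to a finite group, so they are equal.

Pull $Z/\mu_\Delta$ back to $\mathcal X$. Finite \'etale covers satisfy descent along pro-\'etale torsors, and a rigid space has the same finite \'etale covers as its diamond (see \cite[Sections 9 and 15]{Scholze}). So by (e) the pullback descends to a torsor on $\mathbb P^{r-1}$. This torsor is trivial because projective space is simply connected. Therefore the pullback has a $\cG$-invariant section, unique up to $\Delta/\mu_\Delta$. The group $\SL_1(D)$ acts on these sections through a continuous homomorphism to $\Delta/\mu_\Delta$, and $Z/\mu_\Delta$ is the corresponding pushout. The homomorphism is surjective by Corollary \ref{connected}.

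The group $\SL_1(D)$ is an extension of a cyclic group of order $\nu$ by a pro-$p$ group. Since $\mu_\Delta$ is central and of order prime to $p$, the group $\Delta$ has a normal Sylow $p$-subgroup. The quotient is a central extension of a cyclic group, so it is abelian. Let $n$ be its order. Its characters give $n$ distinct classes in $H^1_{\text{\'et}}(\Omega,\mathbb Z/n)$. They are $\cG$-invariant because $S$ commutes with $\Delta$.

By (d) these classes are invariant measures of total mass zero on $\mathbb P^{r-1}(F_\infty)$. An invariant measure gives the same mass $c$ to each of the $\nu$ residue classes. It is determined by $c$, since a residue class contains a power of $p$ balls of any given smaller radius, all of the same mass. The total mass is $\nu c=0$. There are at most $\nu$ such $c\in\mathbb Z/n$, so $n\leq\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Let $\Pi$ be the Galois group over $\cF_0$ of the compositum of all $P$-stable extensions. This compositum contains $\cF$. Let $\Pi_0\subset\Pi$ be the subgroup fixing $\cF$. We must show that $\Pi_0$ is trivial.

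By Proposition \ref{galois group}, $\Pi$ has a normal Sylow pro-$p$ subgroup of index at most $\nu$. By Lemma \ref{tower}(2) this subgroup contains $\Pi_0$. It also follows that $\mu=\varprojlim\mu_\Delta$ is a finite central subgroup of $\Pi$ of order prime to $p$.

The $\cG$-actions in Proposition \ref{galois group} are unique, so they are compatible as $\Delta$ varies. The homomorphisms that induce them therefore form an inverse system of finite nonempty sets. In the limit we get a continuous surjection $\SL_1(D)\to\Pi/\mu$. The quotient $\Pi/\mu\Pi_0$ is infinite by Lemma \ref{tower}(3). So by (c) the kernel of $\SL_1(D)\to\Pi/\mu\Pi_0$ is central, and hence of order prime to $p$. This kernel maps onto $\mu\Pi_0/\mu\cong\Pi_0$, which is pro-$p$. Thus $\Pi_0$ is trivial.
\end{proof}

\section{Proof of Theorem \ref{main theorem}}\label{section main}
Suppose first that $w\in\cM$. All roots of $G$ then lie in $\cM$. So they lie in a ring generated over $k_1[\lambda,1/f]$ by finitely many torsion points and coefficients $u_i$, for some finite separable $k_1\supset k\FF_{q^r}$ and some nonzero polynomial $f$. This ring is integral over $k_1[\lambda,1/f]$. If $f(x)\neq0$, the specialization $\lambda\mapsto x$ extends to it, and Proposition \ref{abelian values} applies. By Theorem \ref{AO} this excludes only finitely many primitive points. This proves the first part.

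For the rest of the section we assume that $w\notin\cM$. We may enlarge $k$ so that it contains $\FF_{q^r}$, and we use the notation of Section \ref{section decay}. The argument has three steps. Proposition \ref{large degree} shows that the Frobenius iterates of $(\lambda,w)$ generate a field of large degree. Proposition \ref{auxiliary} uses this to show that a CM point with an abelian lift lies on a hypersurface of small degree. Proposition \ref{zero estimate} shows that such a point has few conjugates, which contradicts Lemma \ref{degree and height}.

Let $L_n$ be the subfield of the fraction field of $R$ generated over $k$ by $\sigma^i\lambda$ and $\sigma^iw$ for $0\leq i\leq n$. Put $s_0=q^rd_G$.

\begin{proposition}\label{large degree}
For $n\geq1$ we have
\[ q^{-r}\,2^{n/s_0}\,Q^{(r-1)n}\leq[L_n:k(\lambda)]\leq Q^{Cn}. \]
\end{proposition}
\begin{proof}
The extension is separable. Each step adjoins the quotient by one of at most $Q^r$ submodules and a root of a polynomial of degree $d_G$. This gives the upper bound.

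Embed $L_n$ in $J^{\sep}$ over $k(\lambda)$. The kernel of $\phi^\lambda\to\phi^{\sigma^n\lambda}$ is isomorphic to $A/P^n$. So there is an element $\delta$ as in Lemma \ref{growth} with $\phi^{\sigma^i\lambda}\cong\phi_{\delta^iA^r}$ for $0\leq i\leq n$. The field $\C L_n$ contains the compositum $J_n\subset\cF_0$ of $J$ and $\delta^nJ$. An element of $\GL_r(A)$ that fixes $J_n$ must stabilize $\delta^nA^r$. Hence
\[ [J_n:J]\geq\#\mathbb P^{r-1}(A/P^n)\geq Q^{(r-1)n}. \]

Extend $\delta$ to $J^{\sep}$. Each pair $\delta^{-i}(\sigma^i\lambda,\sigma^iw)$ has the form $(\lambda',w')$ with $\phi^{\lambda'}\cong\phi^\lambda$ and $G(\lambda',w')=0$. There are at most $s_0$ such pairs, and they are all conjugate to $(\lambda,w)$ over $J$. Choose one that occurs for at least $n/s_0$ indices $i$. Let $M$ be the Galois closure of $\cF_0(\lambda',w')$ over $\cF_0$. Since $\cF/J$ is Galois and $w\notin\cF$ by (\ref{descent}), the field $M$ is not contained in $\cF$. By Theorem \ref{rigidity} it is not $P$-stable.

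For each chosen index $i$, the Galois closure of $\cF_0(\sigma^i\lambda,\sigma^iw)$ is $\delta^iM$. By Lemma \ref{growth}, this pair does not lie in the field generated over $\cF_0$ by the earlier chosen pairs. So each chosen index at least doubles the degree, and $[\cF_0L_n:\cF_0]\geq2^{n/s_0}$. We conclude that
\[ q^r[L_n:k(\lambda)]\geq[\C L_n:J]\geq[\cF_0L_n:\cF_0]\,[J_n:J]\geq2^{n/s_0}Q^{(r-1)n}.\qedhere \]
\end{proof}

\subsection{Choosing a prime}
Let $x$ be a primitive CM point with $\Theta_0(x)\neq0$. Put $E=E_x$ and $k'=kE$, and suppose that $G(x,W)$ has a root $y\in(k')^{\ab}$. By Proposition \ref{abelian values} the field $L=k'(x,y)$ is abelian over $k'$. Put $\ell=\log\fd(x)$. We assume that $\ell$ is large. By Lemma \ref{degree and height} we can fix an integer $h\geq1$ with
\[ h(x,y)\leq h\leq C\ell^{r+2}. \]

For each prime $P$ that splits completely in $k'$, fix an embedding $\overline F\hookrightarrow\mathbb C_P$ and normalize the valuation by $\ord_P(P)=1$. If $\xi\in L$ is nonzero and integral over $A$, the product formula gives
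\begin{equation}\label{liouville}
\sum_P\ \frac1{[L:k']}\sum_{s\in\Gal(L/k')}\ord_P(s\xi)\leq[k':F]\,h(\xi)\leq Ch(\xi).
\end{equation}

\begin{definition}
Suppose that $P$ splits completely in $k'$, is not in the support of $\cO_E/\cO$, and satisfies the assumptions of Section \ref{section decay}. An element $s\in\Gal(L/k')$ is \emph{good} if $\ord_P\Theta_0(sx)=0$. The prime $P$ is \emph{good} if at least half of the elements $s$ are good.
\end{definition}

\begin{lemma}\label{good prime}
There is a good prime with $Q\leq\ell^C$.
\end{lemma}
\begin{proof}
The Galois closure of $k'/F$ has bounded degree. Its genus is at most $C\ell$ by Castelnuovo's inequality. Let $e$ be a multiple of the degree of its constant field. By the effective Chebotarev theorem \cite[Section 6.4]{FJ}, at least $q^e/(Ce)-C\ell q^{e/2}$ primes of degree $e$ split completely. At most $C\ell$ primes are in the support of $\cO_E/\cO$ or are excluded in Section \ref{section decay}.

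At the remaining split primes the ring class field is unramified. So the ramification index of $k'(x)$ is at most $q^r$, and a positive value of $\ord_P\Theta_0(sx)$ is at least $q^{-r}$. Applying (\ref{liouville}) to $\Theta_0(x)$ shows that at most $Ch$ of these primes fail to be good. A good prime therefore exists as soon as $q^e$ exceeds a fixed power of $\ell$.
\end{proof}

Fix such a prime. Let $\Fr\in\Gal(L/k')$ be the restriction of an element of $\Gal(F_P^{\sep}/F_P)$ that acts as the $Q$-th power on the residue field. The set of good elements is stable under multiplication by $\Fr$.

\begin{lemma}\label{reciprocity}
If $s$ is good, then $sx\in\mathcal U$, and for all $i\geq0$ we have
\[ \sigma^i(sx,sy)=s\big(\Fr^ix,\Fr^iy\big). \]
\end{lemma}
\begin{proof}
Write $\phi=\phi^{sx}$, and let $\mathfrak q$ be the prime of $\cO$ given by our embedding. An element of $\cO\setminus\mathfrak q$ acts injectively on the points of positive valuation. So the $P$-torsion points of positive valuation lie in $\phi[\mathfrak q]$, which has order $Q$. There are always at least $Q$ such points. Hence they form $\phi[\mathfrak q]$, and $H(sx)$ is a unit. Thus $sx\in\mathcal U$, and
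\[ \phi^{\sigma(sx)}\cong\phi/\phi[\mathfrak q]\cong\phi^{\Fr sx}. \]
So the $i$-th coordinates of $\sigma(sx)$ and $\Fr sx$ differ by a factor $c^{q^i-1}$, for some $c\in\FF_{q^r}^\times$. Both points reduce to $(sx)^Q$, whose first coordinate is a unit. Therefore $c^{q-1}=1$ and the points are equal.

The last coordinates of $\sigma(sx,sy)$ and $\Fr(sx,sy)$ are congruent roots of $G(\Fr sx,W)$. The discriminant is a unit, so they are equal too. Now iterate, and use that $\Fr$ commutes with $s$.
\end{proof}

\subsection{The auxiliary function}
\begin{proposition}\label{auxiliary}
There is an integer $1\leq n\leq C\log\ell$ and a nonzero polynomial in $k[\lambda]$ of degree at most $Q^{Cn}$ that vanishes at $x$.
\end{proposition}
\begin{proof}
Let $n\geq1$ and $1\leq m\leq[L_n:k(\lambda)]$ be integers, to be chosen below. The $k(\lambda)$-span of the monomials of degree at most $t$ in the generators of $L_n$ grows strictly with $t$ until it equals $L_n$. So there are monomials $b_1,\dots,b_m$ of degree less than $m$ that are independent over $k(\lambda)$. Consider the functions
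\[ \Phi=\sum_{i=1}^mf_i(\lambda)b_i, \]
where $f_i\in\FF_q[T,\lambda]$ has degree less than $m$ in each of its $r$ variables. They form an $\FF_q$-vector space of dimension $m^{r+1}$.

Put $N=C_1(n+1)hm$, where $C_1$ is a large integer constant. By Proposition \ref{frobenius}, every $\Phi$ lies in $R(rm+mQ^n,Q^{n+C})$. So modulo $P^N$ it lies in $B_d$ for a fixed $d\leq Q^{n+C}N$. By (\ref{rank}), the condition $\Phi\in P^NR$ amounts to at most $Q^{(r-1)n+C_2}N^r$ linear equations over $\FF_q$, where $C_2$ is an integer constant. There is therefore a nonzero $\Phi\in P^NR$ if we take
\[ m=1+Q^{(r-1)n+C_2}\big(C_1(n+1)h\big)^r. \]
The factor $Q^{(r-1)n}$ also appears in the lower bound of Proposition \ref{large degree}. Since $Q$ and $h$ are at most $\ell^C$, the remaining factor $2^{n/s_0}$ there ensures that $m\leq[L_n:k(\lambda)]$ for some $n\leq C\log\ell$. We fix this $n$ and this $\Phi$.

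Let $\xi\in L$ be obtained from the expression for $\Phi$ by substituting $(\Fr^ix,\Fr^iy)$ for $(\sigma^i\lambda,\sigma^iw)$. It is integral over $A$, and
\[ h(\xi)\leq m+rmh+m(n+1)h. \]
By Lemma \ref{reciprocity} we have $s\xi=\Phi(sx,sy)$ for every good $s$. So $\ord_P(s\xi)\geq N$ for at least half of the elements $s$. If $\xi\neq0$, then (\ref{liouville}) gives $N/2\leq Ch(\xi)$. This is false when $C_1$ is large enough. Hence $\Phi(sx,sy)=0$ for every good $s$.

By Lemma \ref{isogeny degree}, $\Phi$ is integral over $k[\lambda]$, and each of its conjugates has degree at most $CmQ^n$. The constant term of its minimal polynomial is a nonzero element of $k[\lambda]$, of degree at most $CmQ^n[L_n:k(\lambda)]\leq Q^{Cn}$. It is divisible by $\Phi$ in $k[\lambda][\Phi]$. So it vanishes at $sx$ for good $s$, and hence at $x$.
\end{proof}

\subsection{A zero estimate}
\begin{lemma}\label{periodic}
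For every $z\in\mathcal U$ there is a $t\geq1$ such that the points $\sigma^{ti}z$ converge, as $i\to\infty$, to a point with the same reduction as $z$. The limit is a CM point with separable CM field.
\end{lemma}
\begin{proof}
Choose $t$ such that the reduction of $z$ is defined over $\FF_{Q^t}$. Since $\sigma$ lifts the $Q$-th power map, for $z'$ and $z''$ in one residue disc we have
\[ |\sigma z'-\sigma z''|_P\leq\max\big(|z'-z''|_P^Q,\ |P|_P|z'-z''|_P\big). \]
So the iterates converge to a fixed point $z_0$ of $\sigma^t$.

The composite isogeny $\phi^{z_0}\to\phi^{\sigma^tz_0}$ is an endomorphism $\alpha$, and $\ker\alpha^i\cong A/P^{ti}$ for all $i$. Thus the summand of the $P$-adic Tate module on which $\alpha$ is topologically nilpotent has rank one. The rational Tate module is free of rank $r/[F(\alpha):F]$ over $F(\alpha)\otimes F_P$. It follows that $[F(\alpha):F]=r$ and that $F(\alpha)$ has a place of local degree one above $P$. In particular $F(\alpha)$ is separable over $F$.
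\end{proof}

\begin{proposition}\label{zero estimate}
If a nonzero polynomial in $k[\lambda]$ of degree at most $d$ vanishes at $x$, then $[k'(x):k']\leq(dQ)^C$.
\end{proposition}
\begin{proof}
Let $K$ be the perfect closure of $k'$. Let $V$ be a $K$-irreducible closed subvariety of affine space that contains $x$, with $0<\dim V<r-1$. We claim that some polynomial over $K$ of degree at most $Q^C\deg V$ vanishes at $x$ but not on $V$. The proposition follows from the claim by applying B\'ezout's theorem at most $r-2$ times.

The variety $V$ is cut out as a set by polynomials $f\in K[\lambda]$ of degree at most $\deg V$. Let $\Sigma\subset V\cap\mathcal U$ be the set of points $sx$ with $s$ good. It is nonempty, and it is stable under $\sigma$ by Lemma \ref{reciprocity}. Let $\mathcal W$ be the union of the irreducible components of the affinoid $V\cap\mathcal U$ that meet $\Sigma$.

Suppose first that $\sigma(\mathcal W)\subset V$. The image of each component of $\mathcal W$ lies in a single component of $V\cap\mathcal U$, and it meets $\Sigma$. So $\sigma(\mathcal W)\subset\mathcal W$. Since $\mathcal W$ is closed, Lemma \ref{periodic} shows that every point of its reduction lifts to a CM point of $\mathcal W$ with separable CM field. The reduction has dimension $\dim V$. So these CM points are Zariski dense in some geometric component of $V$. By Theorem \ref{AO}, the image of this component in the modular variety is special. But the component contains a conjugate of the primitive point $x$, which is impossible.

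Hence there is a component $\mathcal V$ of $\mathcal W$ and an equation $f$ such that $f\circ\sigma$ is nonzero on $\mathcal V$. Let $\Lambda$ run over the submodules of $\phi^\lambda[P]$ that are isomorphic to $A/P$, and write
\[ \prod_\Lambda\big(X-f(\lambda_\Lambda)\big)=\sum_jc_jX^j. \]
By Lemma \ref{isogeny degree}, the $c_j$ lie in $K[\lambda]$ and have degree at most $Q^C\deg V$. The function $f\circ\sigma$ is a root of this monic polynomial. Let $j$ be minimal such that $c_j$ does not vanish on $V$. The ring of functions on the reduced affinoid $\mathcal V$ is a domain, so $f\circ\sigma$ divides $c_j$ in this ring. Now $f\circ\sigma$ vanishes on $\Sigma\cap\mathcal V$. Thus $c_j$ vanishes at a conjugate of $x$, and hence at $x$. This proves the claim.
\end{proof}

We can now finish the proof of Theorem \ref{main theorem}. Lemma \ref{degree and height} and Propositions \ref{auxiliary} and \ref{zero estimate} give
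\[ q^{\ell/2}\leq C\,[k'(x):k']\leq Q^{Cn}\leq q^{C(\log\ell)^2}. \]
So $\ell=\log\fd(x)$ is bounded, and there are only finitely many possible $x$. By Theorem \ref{AO} there are also only finitely many primitive CM points with $\Theta_0(x)=0$. \qed

\section{Irreducible specializations and singular moduli}\label{section consequences}
\begin{corollary}\label{irreducibility}
Let $k/F$ be finite and separable. Let $G\in k[\lambda][W]$ be monic and separable in $W$, and irreducible over $\cM$. Then $G(x,W)$ is irreducible over $(kE_x)^{\ab}$ for all but finitely many primitive CM points $x$.
\end{corollary}
\begin{proof}
For each nonempty proper subset $S$ of the roots of $G$, choose a coefficient $w_S$ of $\prod_{w\in S}(W-w)$ that is not in $\cM$. Let $G_S$ be its minimal polynomial over $F^{\sep}(\lambda)$. After enlarging $k$, each $G_S$ satisfies the hypotheses of Theorem \ref{main theorem}. Extend $\lambda\mapsto x$ to the ring generated over $k[\lambda]$ by the roots of $G$. If $G(x,W)$ factors over $(kE_x)^{\ab}$, then the image of some $w_S$ is a root of $G_S(x,W)$ in that field. This happens for only finitely many $x$.
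\end{proof}

The torsion points and the coefficients $u_i$ generate finite \'etale covers of affine space. So any ramification puts a function outside $\cM$. This gives the direct analogue of the theorem of Dvornicich and Zannier.

\begin{corollary}\label{ramified}
Let $G$ and $w$ be as in Theorem \ref{main theorem}. If the normalization of $\mathbb A^{r-1}_k$ in $k(\lambda,w)$ is not \'etale over $\mathbb A^{r-1}_k$, then $G(x,W)$ has a root in $(kE_x)^{\ab}$ for only finitely many primitive CM points $x$.
\end{corollary}

For $r=2$ and $q$ odd, take $G=W^2-(\lambda_1^{q+1}-a)$ with $a\in k^\times$. We find that $j-a$ is a square in $(kE)^{\ab}$ for only finitely many singular moduli $j$, where $E$ is the CM field of $j$.

In rank two the modular group has many noncongruence subgroups. Their modular functions are also detected by their CM values.

\begin{corollary}
Let $r=2$, and let $G$ and $w$ be as in Theorem \ref{main theorem}. Suppose that $w$ is a meromorphic function on $\Omega$, invariant under a subgroup of finite index in $\SL_2(A)$. If $G(x,W)$ has a root in $(kE_x)^{\ab}$ for infinitely many CM points with separable CM field, then $w$ is invariant under a congruence subgroup.
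\end{corollary}
\begin{proof}
By Theorem \ref{main theorem} we have $w\in\cF$. So the Galois closure of $\cF_0(w)$ over $\cF_0$ is $P$-stable by Lemma \ref{tower}. The associated Galois cover of $\Omega$ is connected by Corollary \ref{connected}. Hence the minimal polynomial of $w$ over $\cF_0$ stays irreducible over the field of meromorphic functions on $\Omega$. It has the root $w$ in that field, so $w\in\cF_0$.
\end{proof}

\end{document}
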